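\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Q}{\mathcal Q_h}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\langle\tau\rangle}
\newcommand{\km}{k_{\max}}

\title[Eigenvalues under magnetic steps]{Eigenvalue asymptotics under magnetic steps\\ by completing a square}
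\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three-term semiclassical expansion, due to Assaad, Helffer and Kachmar, of the eigenvalues of the Dirichlet magnetic Laplacian whose field jumps across a smooth curve. The energy of the flat edge is written exactly as a sum of two squares. The effective kinetic energy along the edge, with its sharp constant, then follows from the Cauchy--Schwarz inequality, and no localization in frequency is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the low-lying eigenvalues of a magnetic Laplacian whose field changes sign across a curve. Their semiclassical expansion was found in \cite{AHK}. Our purpose is to prove it, with the same remainder, by an elementary argument.

Let $\Omega\subset\R^2$ be a bounded open set. Let $\Gamma$, the \emph{magnetic edge}, be a smooth simple curve which consists of two half-lines outside a compact set and divides the plane into two unbounded open sets $P_1$ and $P_2$. We fix $a\in(-1,0)$ and a potential $\Fb\in H^1_{\rm loc}(\R^2;\R^2)$ with
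\[
\curl\Fb=\mathbf 1_{P_1}+a\mathbf 1_{P_2}.
\]
For $h>0$, the quadratic form
\[
\Q(\psi)=\int_\Omega|(h\nabla-i\Fb)\psi|^2\,dx,\qquad \psi\in H^1_0(\Omega),
\]
defines a self-adjoint operator $\mathcal P_h$ with compact resolvent. We denote its eigenvalues, counted with multiplicity, by $\lambda_1(h)\le\lambda_2(h)\le\cdots$.

The coefficients of the expansion come from the fiber operators of a straight edge,
\[
\mathfrak h_a[\xi]=-\frac{d^2}{d\tau^2}+\big(\xi+b_a(\tau)\tau\big)^2\quad\text{in }L^2(\R),\qquad b_a=\mathbf 1_{\R_+}+a\mathbf 1_{\R_-}.
\]
Let $\mu_a(\xi)$ be the lowest eigenvalue of $\mathfrak h_a[\xi]$. The function $\mu_a$ attains its infimum $\beta_a$ at a unique point $\zeta_a$. If $\phi_a$ is the positive normalized ground state of $\mathfrak h_a[\zeta_a]$, then
\begin{equation}\label{eq:known}
0<\beta_a<|a|,\qquad \zeta_a<0,\qquad \phi_a'(0)<0.
\end{equation}
For these facts see \cite[Theorem~1.1 and Section~3.1]{AK}, which builds on \cite{AKP,HPRS}. Apart from textbook tools, they are all that we take from the literature. We set
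\begin{equation}\label{eq:const}
c_2(a)=\frac12\mu_a''(\zeta_a),\qquad M_3(a)=\frac13\Big(\frac1a-1\Big)\zeta_a\phi_a(0)\phi_a'(0).
\end{equation}
By \eqref{eq:known}, $M_3(a)<0$. The inequality $c_2(a)>0$, also proved in \cite{AK}, will reappear in Lemma~\ref{lem:moments}.

Let $s\mapsto\mathbf M(s)$ parametrize $\Gamma$ by arc length, in such a way that the unit tangent $\mathbf T=\mathbf M'$ and the unit normal $\nu$ pointing into $P_1$ form a direct frame. The curvature $k$ is defined by $\mathbf T'=k\nu$; it is smooth and compactly supported.

\begin{assumption}\label{ass}
We have $\mathbf M(0)\in\Omega$, $\,k(s)<\km:=k(0)$ for all $s\ne0$, and $k_2:=k''(0)<0$.
\end{assumption}

\begin{theorem}[{\cite[Theorem~1.2]{AHK}}]\label{thm:main}
Let $-1<a<0$ and suppose that Assumption~\ref{ass} holds. For every fixed $n\ge1$, as $h\to0$,
\[
\lambda_n(h)=h\beta_a+h^{\frac32}\km M_3(a)+h^{\frac74}(2n-1)\sqrt{\frac{k_2M_3(a)c_2(a)}2}+\cO(h^{\frac{15}8}).
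\]
\end{theorem}

In particular, $\lambda_{n+1}(h)-\lambda_n(h)=h^{7/4}\sqrt{2k_2M_3(a)c_2(a)}+\cO(h^{15/8})$.

\begin{remark}
It is also assumed in \cite{AHK} that $\Omega$ is simply connected and that $\partial\Omega$ is a $C^1$ curve crossing $\Gamma$ transversally at two points. These conditions play no role below.
\end{remark}

\subsubsection*{Comparison with earlier proofs}
The prototype of Theorem~\ref{thm:main} is the expansion of Fournais and Helffer \cite{FH06} for a uniform field with Neumann condition, which followed the formal analysis of Bernoff and Sternberg \cite{BS}. For magnetic steps, the first two terms of $\lambda_1(h)$ were obtained in \cite{AK}.

The proof in \cite{AHK} is variational. Its lower bound requires Agmon estimates across and along the edge, a Fourier analysis of the first two tangential derivatives of the eigenfunctions, and several successive projections. A second proof, for a closed edge and with remainder $o(h^{7/4})$, was given by Fournais, Helffer, Kachmar and Raymond \cite{FHKR}. It rests on a microlocalization and a Grushin reduction with operator-valued symbols; see also \cite{FHK}. These last two works reach questions that we do not address, such as higher energies, the case $a=-1$, and tunneling.

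Both proofs must show that the tangential frequency of an eigenfunction is close to $\zeta_a$, so that $\mu_a$ can be replaced by its Taylor polynomial. We replace this step by an inequality that holds at all frequencies. As a result, we need neither tangential decay nor second derivatives of the eigenfunctions of $\mathcal P_h$, and all our cut-offs are taken at a fixed scale.

\subsubsection*{Idea of the proof}
Let $\E(u)$ be the rescaled energy of the flat edge, measured from $\beta_a$, and let $X$ be the tangential momentum, measured from $\zeta_a$. We find a function $g(\tau)$ with $|g|<1$ such that
\[
\E(u)=\int\Big|\partial_\tau u-\frac{\phi_a'}{\phi_a}u-gXu\Big|^2+\int(1-g^2)|Xu|^2,\qquad c_2(a)=\int(1-g^2)\phi_a^2\,d\tau .
\]
If $f(s)$ is the mean of $u/\phi_a$ for the weight $(1-g^2)\phi_a^2$, the Cauchy--Schwarz inequality gives $\E(u)\ge c_2(a)\|Xf\|^2$. The same identity shows that $u$ is close to $f\otimes\phi_a$, so the curvature acts on $f$ as a potential. Both bounds on $\lambda_n(h)$ then follow from the min-max principle.

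We have not found this identity in the literature, but its ingredients are classical. It combines Jacobi's ground state substitution with a weighted form of the commutator argument behind the Landau bound \cite{AHS}. The trial states of Section~\ref{sec:up} are the first two terms of the quasi-modes of \cite{BS,FH06,AHK}, and a transverse average with a modified weight, different from ours, already occurs in \cite{AHK}. Parabolic cylinder functions are a standard tool for such models (see \cite{HN}), and the positivity of a related integral representation is exploited for the disk in \cite{LS}.

\subsubsection*{Outline of the paper}
Section~\ref{sec:fiber} introduces the function $g$, and Section~\ref{sec:flat} proves the identity. The curvature is taken into account in Section~\ref{sec:curved}, in the coordinates of Appendix~\ref{app}. The upper bound is proved in Section~\ref{sec:up}. Section~\ref{sec:loc} contains the only a priori estimate on the eigenfunctions, and Section~\ref{sec:low} the lower bound.

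From now on we drop $a$ from the notation and write
\[
\hbar=h^{1/2},\qquad W(\tau)=\zeta+b(\tau)\tau=\zeta+|b(\tau)||\tau|,\qquad \wt=(1+\tau^2)^{1/2}.
\]
Unmarked norms are $L^2$ norms. The constants $c,C>0$ may depend on $a,\Gamma,\Omega$ and $n$, but not on $h$, which is taken small.

\section{Fiber operators}\label{sec:fiber}

\subsection{The ground state}
The function $\phi\in C^2(\R)$ solves $-\phi''+W^2\phi=\beta\phi$. On each half-line $\R_\pm$, put
\[
z=W/\sqrt{|b|},\qquad p=\tfrac12\big(1-\beta/|b|\big).
\]
Then $p>0$ by \eqref{eq:known}, and the equation becomes $-\partial_z^2\phi+z^2\phi=(1-2p)\phi$. Its solutions that are square integrable at $z=+\infty$ form a line. Hence, on each half-line,
\begin{equation}\label{eq:cyl}
\phi=\mathrm{const}\cdot e^{-z^2/2}L(z),\qquad L(z)=\int_0^\infty r^{p-1}e^{-r^2/4-rz}\,dr,
\end{equation}
because an integration by parts gives $L''=2zL'+2pL$. The substitution $r\mapsto r/z$ shows that, as $z\to+\infty$,
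\begin{equation}\label{eq:L}
L=\cO(z^{-p}),\qquad L'/L\sim-p/z,\qquad L''/L\sim p(p+1)/z^2 .
\end{equation}
In particular, $\phi$ and $\phi'$ have Gaussian decay.

Let $\varphi_\xi$ be the positive normalized ground state of $\mathfrak h[\xi]$. It depends analytically on $\xi$, and the Feynman--Hellmann formula reads
\begin{equation}\label{eq:FH}
\mu'(\xi)=2\int_\R(\xi+b\tau)\varphi_\xi^2\,d\tau .
\end{equation}
Thus $\int_\R W\phi^2\,d\tau=0$. We introduce the $C^1$ functions
\[
\gamma=\frac{\phi'}{\phi},\qquad g(\tau)=\frac2{\phi(\tau)^2}\int_{-\infty}^\tau W\phi^2 ,
\]
so that $g\phi^2$ tends to $0$ at $\pm\infty$ and
\begin{equation}\label{eq:g}
(g\phi^2)'=2W\phi^2 .
\end{equation}
We also set $J_\tau=(\tau,+\infty)$ for $\tau>0$, $J_\tau=(-\infty,\tau)$ for $\tau<0$, and $S(\tau)=\int_{J_\tau}\phi^2$.

\begin{lemma}\label{lem:g}
We have $g(0)=0$, $\gamma'=bg$, and
\begin{equation}\label{eq:bounds}
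1-|g|\ge c\wt^{-2},\qquad |\gamma|\le C\wt,\qquad S\le C\wt^{-1}\phi^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{eq:K}
K:=\phi'^2+(\beta-W^2)\phi^2=-\gamma'\phi^2
\end{equation}
is continuous, tends to $0$ at $\pm\infty$, and satisfies $K'=-2bW\phi^2$ for $\tau\ne0$. By \eqref{eq:g}, $K=-bg\phi^2$ on each half-line, that is, $\gamma'=bg$. Since $b$ jumps at $0$ while $K$ and $g$ do not, $g(0)=K(0)=0$.

For $\tau>0$ we therefore have $g\phi^2=2\int_0^\tau W\phi^2=-2\int_\tau^\infty W\phi^2$. As $W$ increases on $\R_+$, the first expression is non-positive if $W(\tau)\le0$, and the second if $W(\tau)\ge0$. So $g\le0$ on $\R_+$, and in the same way $g\ge0$ on $\R_-$. Consequently
\begin{equation}\label{eq:absg}
\gamma'=-|b||g|,\qquad |g|\phi^2=2\int_{J_\tau}W\phi^2\ge2WS .
\end{equation}
Differentiating the logarithm of \eqref{eq:cyl} twice, we obtain
\[
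1-|g|=1+\gamma'/|b|=\frac{LL''-L'^2}{L^2}.
\]
The right side is positive by the Cauchy--Schwarz inequality, and it is equivalent to $p/z^2$ as $z\to+\infty$ by \eqref{eq:L}. This proves the first bound in \eqref{eq:bounds}. The other two follow from \eqref{eq:absg} and $|g|\le1$, since $W\ge c\wt$ for large $|\tau|$.
\end{proof}

\subsection{Moments}
Let $\theta$ be the primitive of $g$ normalized by $\int_\R(1-g^2)\theta\phi^2\,d\tau=0$, and put
\[
m=2\tau(W^2-\gamma^2)=2\tau(\beta+bg),
\]
where the second equality comes from \eqref{eq:K}. Both $\theta$ and $m$ are $\cO(\wt)$.

\begin{lemma}\label{lem:moments}
The constants in \eqref{eq:const} are given by
\[
c_2=\int_\R(1-g^2)\phi^2\,d\tau,\qquad M_3=\int_\R m\phi^2\,d\tau .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $(\mathfrak h[\zeta]-\beta)(\theta\phi)=-\phi^{-1}(g\phi^2)'=-2W\phi$. The function $\partial_\xi\varphi_\xi|_{\xi=\zeta}$ solves the same equation, so it differs from $\theta\phi$ by a multiple of $\phi$. Differentiating \eqref{eq:FH} and using $\int W\phi^2=0$, we get
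\[
c_2=1+2\int W\theta\phi^2=1+\int\theta\,(g\phi^2)'=1-\int g^2\phi^2 .
\]
For the second formula we use polynomial multipliers, as in \cite{BS,AK}. Let
\[
G=\frac{3\zeta W-2W^2-\beta}{3b^2}\,K+\frac{3\zeta-2W}{3b}\,\phi\phi'+\frac13\phi^2 .
\]
For $\tau\neq0$, the relations $W'=b$, $K'=-2bW\phi^2$ and $(\phi\phi')'=\phi'^2+(W^2-\beta)\phi^2$ give
\[
G'=\frac{2(W-\zeta)}b\,(W^2\phi^2-\phi'^2)=m\phi^2 .
\]
Since $K(0)=0$, it follows that $\int m\phi^2=G(0^-)-G(0^+)=\frac13(\frac1a-1)\zeta\phi(0)\phi'(0)$.
\end{proof}

\section{A sum of squares for the flat edge}\label{sec:flat}

On $\R^2$, with variables $(s,\tau)$, we consider the operators
\[
X=-i\hbar\partial_s,\qquad A=\partial_\tau-\gamma=\phi\,\partial_\tau\,\phi^{-1},
\]
and the space $\mathcal H$ of functions $u$ such that
\[
N(u):=\|\wt^3u\|+\|\wt^2\partial_\tau u\|+\|\wt^2Xu\|<\infty .
\]
Truncation and mollification show that $C_c^\infty(\R^2)$ is dense in $\mathcal H$. For $u\in\mathcal H$, let
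\begin{gather*}
\E(u)=\|\partial_\tau u\|^2+\|(X+W)u\|^2-\beta\|u\|^2,\\
Ru(s)=\frac1{c_2}\int_\R(1-g^2)\,\phi\,u(s,\tau)\,d\tau .
\end{gather*}
The operator $R$ is bounded from $L^2(\R^2)$ to $L^2(\R)$ and commutes with $X$. By Lemma~\ref{lem:moments}, $R(f\otimes\phi)=f$, where $(f\otimes\phi)(s,\tau)=f(s)\phi(\tau)$.

\begin{proposition}\label{prop:sos}
For all $u\in\mathcal H$,
\begin{equation}\label{eq:sos}
\E(u)=\|Au-gXu\|^2+\int_{\R^2}(1-g^2)|Xu|^2\,ds\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous on $\mathcal H$, so we may take $u\in C_c^\infty(\R^2)$. Write $u=\phi v$. The equation for $\phi$ gives $\|\partial_\tau u\|^2+\|Wu\|^2-\beta\|u\|^2=\|Au\|^2$. For the cross term in $\|(X+W)u\|^2$, we use \eqref{eq:g}, integrate by parts in $\tau$, and use the symmetry of $X$:
\begin{align*}
2\re\int W\,\overline u\,Xu&=\re\int(g\phi^2)'\,\overline v\,Xv
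=-\re\int g\phi^2\big(\overline{\partial_\tau v}\,Xv+\overline v\,X\partial_\tau v\big)\\
&=-2\re\int g\,\overline{Au}\,Xu .
\end{align*}
Therefore
\begin{equation}\label{eq:form}
\E(u)=\int\Big(|Au|^2-2g\re\big(\overline{Au}\,Xu\big)+|Xu|^2\Big),
\end{equation}
and it remains to complete the square.
\end{proof}

\begin{corollary}\label{cor}
Let $u\in\mathcal H$ and $f=Ru$. Then
\begin{gather}
c_2\|Xf\|^2\le\E(u),\label{eq:sharp}\\
\|\wt^{-1}Au\|+\|\wt^{-1}Xu\|+\|u-f\otimes\phi\|\le C\,\E(u)^{1/2}.\label{eq:coer}
\end{gather}
\end{corollary}

\begin{proof}
Again we may take $u=\phi v\in C_c^\infty(\R^2)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments},
\[
c_2^2\,|Xf(s)|^2\le\int(1-g^2)\phi^2\,d\tau\int(1-g^2)|Xu|^2\,d\tau=c_2\int(1-g^2)|Xu|^2\,d\tau .
\]
Integrating in $s$ and using \eqref{eq:sos}, we obtain \eqref{eq:sharp}.

The integrand in \eqref{eq:form} is at least $(1-|g|)(|Au|^2+|Xu|^2)$, so \eqref{eq:bounds} controls the first two terms in \eqref{eq:coer}. The third is handled by the usual proof of Hardy's inequality. Let $w(s,\tau)=v(s,\tau)-v(s,0)$, which is bounded and vanishes at $\tau=0$. Since $S'=-\sgn(\tau)\phi^2$, an integration by parts on each half-line and \eqref{eq:bounds} give
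\[
\|\phi w\|^2=2\re\int\sgn(\tau)\,S\,\overline w\,\partial_\tau v\le C\|\phi w\|\,\|\wt^{-1}Au\| .
\]
Thus $\|\phi w\|\le C\E(u)^{1/2}$. We conclude by noting that $u-f\otimes\phi=\phi w-R(\phi w)\otimes\phi$.
\end{proof}

\section{Functions supported near the magnetic edge}\label{sec:curved}

We straighten $\Gamma$ by an area-preserving map. The $L^2$ norm and the magnetic field then become exactly those of the flat model, and the curvature appears only in the metric. Let $d_\Gamma(x)=\operatorname{dist}(x,\Gamma)$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:coord}
There exist $y_0>0$, an area-preserving diffeomorphism $\Psi$ from $\R\times(-y_0,y_0)$ onto a neighborhood $\mathcal U$ of $\Gamma$, and a real function $\omega$, with the following properties.
\begin{enumerate}
\item $\Psi(s,0)=\mathbf M(s)$ and $|y|\le2d_\Gamma(\Psi(s,y))$.
\item The formula
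\[
U_h\psi(s,\tau)=\hbar^{1/2}e^{-i\zeta s/\hbar-i\omega(s,\hbar\tau)/h}\,\psi\big(\Psi(s,\hbar\tau)\big)
\]
defines an $L^2$-isometric bijection between the compactly supported $H^1$ functions on $\mathcal U$ and those on $\{|\hbar\tau|<y_0\}$.
\item For $u=U_h\psi$, the measure $h^{-1}|(h\nabla-i\Fb)\psi|^2dx$ becomes $D(u)\,ds\,d\tau$, where, with $D_0(u)=|\partial_\tau u|^2+|(X+W)u|^2$,
\begin{gather}
D(u)\ge cD_0(u),\label{eq:D1}\\
\Big|D(u)-D_0(u)-2\hbar k(s)\tau\big(|(X+W)u|^2-|\partial_\tau u|^2\big)\Big|\le C\hbar^2\tau^2D_0(u).\label{eq:D2}
\end{gather}
\end{enumerate}
\end{lemma}

We extend $U_h\psi$ by zero and view it as an element of $\mathcal H$. We also set
\[
\beta_\hbar=\beta+\hbar\km M_3,\qquad V(s)=M_3\big(k(s)-\km\big)\ge0 .
\]
The following estimate serves for both the upper and the lower bound.

\begin{proposition}\label{prop:red}
Let $\psi\in H^1_0(\Omega)$ have compact support in $\mathcal U$, and let $u=U_h\psi$ and $f=Ru$. Then
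\begin{gather}
\big|\,\|\psi\|^2-\|f\|^2\big|\le C\E(u)^{1/2}N(u),\label{eq:norm}\\
\Big|h^{-1}\Q(\psi)-\beta_\hbar\|\psi\|^2-\E(u)-\hbar\int_\R V|f|^2ds\Big|\le C\hbar\,\E(u)^{1/2}N(u)+C\hbar^2N(u)^2.\label{eq:red}
\end{gather}
\end{proposition}

\begin{proof}
Since $\|\psi\|=\|u\|$ and $\|f\otimes\phi\|=\|f\|\le C\|u\|$, the estimate \eqref{eq:norm} follows from \eqref{eq:coer}. By \eqref{eq:D2},
\[
h^{-1}\Q(\psi)=\beta\|\psi\|^2+\E(u)+\hbar B+\cO\big(\hbar^2N(u)^2\big),
\]
where $B=\int2k\tau\big(|(X+W)u|^2-|\partial_\tau u|^2\big)\,ds\,d\tau$. We have
\[
|(X+W)u|^2-|Wu|^2=\re\big(\overline{Xu}\,(X+2W)u\big),\qquad |\partial_\tau u|^2-|\gamma u|^2=\re\big(\overline{Au}\,(\partial_\tau+\gamma)u\big),
\]
and $\|\wt^2(X+2W)u\|+\|\wt^2(\partial_\tau+\gamma)u\|\le CN(u)$. Hence \eqref{eq:coer} gives
\[
B=\int k(s)m(\tau)|u|^2\,ds\,d\tau+\cO\big(\E(u)^{1/2}N(u)\big).
\]
Replacing $u$ by $f\otimes\phi$ in this integral costs at most $C\|u-f\otimes\phi\|\,(\|mu\|+\|f\|\,\|m\phi\|)$, which is again $\cO(\E(u)^{1/2}N(u))$. By Lemma~\ref{lem:moments}, what remains is
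\[
M_3\int k|f|^2ds=\km M_3\|f\|^2+\int V|f|^2ds .
\]
Together with \eqref{eq:norm}, this proves \eqref{eq:red}.
\end{proof}

\section{Upper bound}\label{sec:up}

Let $V_0(s)=\frac12k_2M_3s^2$, so that $|V-V_0|\le C|s|^3$ on $\R$ by Taylor's formula. The harmonic oscillator $H^{\rm harm}=c_2X^2+\hbar V_0$ in $L^2(\R)$ has the eigenvalues
\[
e_j\hbar^{3/2},\qquad e_j=(2j-1)\sqrt{k_2M_3c_2/2}\qquad(j\ge1),
\]
and its normalized eigenfunctions are $\hbar^{-1/8}f_j(\hbar^{-1/4}s)$, where the $f_j$ are fixed Schwartz functions. If we set
\[
\Lambda_n=h^{-1}\lambda_n(h)-\beta_\hbar ,
\]
then Theorem~\ref{thm:main} states that $\Lambda_n=e_n\hbar^{3/2}+\cO(\hbar^{7/4})$.

\begin{proposition}\label{prop:up}
We have $\Lambda_n\le e_n\hbar^{3/2}+C\hbar^{7/4}$.
\end{proposition}

\begin{proof}
Let $f$ be a normalized element of the span of the first $n$ eigenfunctions of $H^{\rm harm}$. By scaling, $\|X^jf\|\le C\hbar^{3j/4}$ for $j=1,2$, and $\int|s|^3|f|^2ds\le C\hbar^{3/4}$. Hence
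\begin{equation}\label{eq:up1}
c_2\|Xf\|^2+\hbar\int V|f|^2ds\le e_n\hbar^{3/2}+C\hbar^{7/4}.
\end{equation}
Put $u_0=\phi\,(f+\theta Xf)$. Then $N(u_0)\le C$ and $Au_0-gXu_0=-g\theta\phi X^2f$. The normalization of $\theta$ gives $Ru_0=f$ and, by \eqref{eq:sos},
\[
\E(u_0)=c_2\|Xf\|^2+\|\theta\phi\|^2\|X^2f\|^2=c_2\|Xf\|^2+\cO(\hbar^3).
\]

Since $\mathbf M(0)\in\Omega$, we can fix $\chi_0\in C_c^\infty(\Psi^{-1}(\Omega\cap\mathcal U))$ equal to $1$ near $(0,0)$. Let $u=\chi_0(s,\hbar\tau)u_0$ and $\psi=U_h^{-1}u\in H^1_0(\Omega)$. The function $u-u_0$ vanishes unless $|s|\ge c$ or $|\tau|\ge c/\hbar$, so the decay of $f_j$, $\phi$ and $\phi'$ gives $N(u-u_0)=\cO(\hbar^\infty)$. Therefore
\[
N(u)\le C,\qquad \|Ru-f\|=\cO(\hbar^\infty),\qquad \E(u)=c_2\|Xf\|^2+\cO(\hbar^3)=\cO(\hbar^{3/2}).
\]
Proposition~\ref{prop:red} and \eqref{eq:up1} now yield
\[
\|\psi\|^2=1+\cO(\hbar^{3/4}),\qquad h^{-1}\Q(\psi)-\beta_\hbar\|\psi\|^2\le e_n\hbar^{3/2}+C\hbar^{7/4},
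\]
uniformly in $f$. In particular the linear map $f\mapsto\psi$ is injective, and the min-max principle concludes the proof.
\end{proof}

\section{Localization of bound states}\label{sec:loc}

Let $\mathcal F_n$ be the span of $n$ orthonormal eigenfunctions of $\mathcal P_h$ associated with $\lambda_1(h),\dots,\lambda_n(h)$. We need only a polynomial version of the Agmon estimate in the normal direction.

\begin{lemma}\label{lem:loc}
For every normalized $\psi\in\mathcal F_n$ and $0\le j\le3$,
\[
\|d_\Gamma^j\psi\|+\hbar^{-1}\|d_\Gamma^j(h\nabla-i\Fb)\psi\|\le C\hbar^j .
\]
\end{lemma}

\begin{proof}
Since $n$ is fixed, it suffices to treat an eigenfunction $\psi$. Its eigenvalue $\lambda$ satisfies $\lambda\le(|a|-c)h$, by Proposition~\ref{prop:up} and \eqref{eq:known}. This settles the case $j=0$.

Let $j\ge1$. For $w\in C_c^\infty(\Omega\setminus\Gamma)$ we have the Landau bound $\Q(w)\ge|a|h\|w\|^2$; it is obtained by expanding $\|(\Pi_1\pm i\Pi_2)w\|^2\ge0$ on each side of $\Gamma$, with $\Pi=-ih\nabla-\Fb$. The bound extends to $d_\Gamma^j\psi$, which is the limit in $H^1$ of $(d_\Gamma-\varepsilon)_+^j\psi\in H^1_0(\Omega\setminus\Gamma)$ as $\varepsilon\to0$. Testing the eigenvalue equation against $d_\Gamma^{2j}\psi$, we thus get
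\[
|a|h\|d_\Gamma^j\psi\|^2\le\Q(d_\Gamma^j\psi)=\lambda\|d_\Gamma^j\psi\|^2+j^2h^2\|d_\Gamma^{j-1}\psi\|^2 .
\]
By induction, $\|d_\Gamma^j\psi\|\le C\hbar^j$, and then $\Q(d_\Gamma^j\psi)\le C\hbar^{2j+2}$. Finally,
\[
\|d_\Gamma^j(h\nabla-i\Fb)\psi\|\le\Q(d_\Gamma^j\psi)^{1/2}+jh\|d_\Gamma^{j-1}\psi\|\le C\hbar^{j+1}.\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:low}

Fix $\chi\in C_c^\infty(\mathcal U)$ equal to $1$ near $\Gamma\cap\overline\Omega$, and a bounded open interval $I\ni0$ such that $\supp\chi\subset\Psi(I\times(-y_0,y_0))$. Let $\rho_n$ be the $n$-th Dirichlet eigenvalue of $c_2X^2+\hbar V$ on $I$. The next lemma is a case of the harmonic approximation \cite{HS,Si}; we include its proof.

\begin{lemma}\label{lem:1d}
We have $\rho_n\ge e_n\hbar^{3/2}-C\hbar^{7/4}$.
\end{lemma}

\begin{proof}
We may assume that $\rho_n\le e_n\hbar^{3/2}$. By Assumption~\ref{ass}, $V\ge cs^2$ on $I$. Let $f$ be a normalized eigenfunction with eigenvalue $\rho\le\rho_n$. Testing its equation against $f$ and against $s^2f$ gives
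\[
c\hbar\|sf\|^2\le\rho,\qquad c\hbar\|s^2f\|^2\le\rho\|sf\|^2+c_2\hbar^2 .
\]
Hence $\|sf\|\le C\hbar^{1/4}$ and $\|s^2f\|\le C\hbar^{1/2}$. These two bounds extend to all normalized $f$ in the span of the first $n$ eigenfunctions, and for such $f$,
\[
c_2\|Xf\|^2+\hbar\int V_0|f|^2ds\le\rho_n+C\hbar\|sf\|\,\|s^2f\|\le\rho_n+C\hbar^{7/4}.
\]
It remains to extend these functions by zero and apply the min-max principle to $H^{\rm harm}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:up}, only the lower bound on $\Lambda_n$ is left. Let $\psi\in\mathcal F_n$ be normalized, and put $u=U_h(\chi\psi)$ and $f=Ru\in H^1_0(I)$. Since $|1-\chi|+|\nabla\chi|\le Cd_\Gamma^3$ on $\Omega$, Lemma~\ref{lem:loc} gives
\[
\|\chi\psi\|^2=1+\cO(\hbar^3),\qquad h^{-1}\Q(\chi\psi)\le h^{-1}\lambda_n(h)+C\hbar^3 .
\]
The same lemma, with \eqref{eq:D1} and $\hbar|\tau|\le2d_\Gamma$, bounds $\wt^3u$, $\wt^2\partial_\tau u$ and $\wt^2(X+W)u$ in $L^2$. Thus $N(u)\le C$, and \eqref{eq:red} applied to $\chi\psi$ yields
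\begin{equation}\label{eq:low}
\E(u)+\hbar\int V|f|^2ds\le\Lambda_n+C\hbar\,\E(u)^{1/2}+C\hbar^2 .
\end{equation}
As $V\ge0$ and $\Lambda_n\le C\hbar^{3/2}$, this forces $\E(u)\le C\hbar^{3/2}$. We insert this bound in \eqref{eq:norm} and in the right side of \eqref{eq:low}, and use \eqref{eq:sharp} on the left side:
\[
\|f\|^2=1+\cO(\hbar^{3/4}),\qquad c_2\|Xf\|^2+\hbar\int V|f|^2ds\le\Lambda_n+C\hbar^{7/4}.
\]
The linear map $\psi\mapsto f$ therefore sends $\mathcal F_n$ onto an $n$-dimensional subspace of $H^1_0(I)$. By the min-max principle and Lemma~\ref{lem:1d},
\[
\Lambda_n+C\hbar^{7/4}\ge(1-C\hbar^{3/4})\,\rho_n\ge e_n\hbar^{3/2}-C\hbar^{7/4}.\qedhere
\]
\end{proof}

\appendix

\section{Area-preserving coordinates near the magnetic edge}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:coord}]
Choose $t_0>0$ so small that $t_0|k|\le\frac12$ and that the Frenet map $(s,t)\mapsto\mathbf M(s)+t\nu(s)$ is a diffeomorphism from $\R\times(-t_0,t_0)$ onto $\{d_\Gamma<t_0\}$, with $|t|=d_\Gamma$. Its Jacobian is $\mathfrak a=1-tk(s)\in[\frac12,\frac32]$. We replace $t$ by
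\[
y=t-\tfrac12k(s)t^2 .
\]
Since $\partial_ty=\mathfrak a$, we have $\frac12|t|\le|y|\le\frac32|t|$, and $(s,y)$ are coordinates for $|y|<y_0:=t_0/2$. They preserve area and orientation. This defines $\Psi$ and proves (1). Moreover $\mathfrak a^2=1-2ky$, and the orthonormal frame $(\mathbf T,\nu)$ reads
\[
\mathbf T=\mathfrak a^{-1}\big(\partial_s-\tfrac12k't^2\partial_y\big),\qquad \nu=\mathfrak a\,\partial_y .
\]

The pull-back of $F_1dx_1+F_2dx_2$ by $\Psi$ and the form $-b(y)y\,ds$ have the same differential $b(y)\,ds\wedge dy$. On the strip, they therefore differ by $d\omega$ for some real $\omega\in H^2_{\rm loc}$. As $\nabla\omega\in L^4_{\rm loc}$, multiplication by $e^{\pm i\omega/h}$ preserves the compactly supported $H^1$ functions, and (2) follows.

After this change of gauge, the components of $h\nabla-i\Fb$ along $\partial_s$ and $\partial_y$ are $h\partial_s+iby$ and $h\partial_y$. The scaling $y=\hbar\tau$ and the factor $e^{-i\zeta s/\hbar}$ turn them into $i\hbar(X+W)$ and $\hbar\partial_\tau$. Hence
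\[
D(u)=\mathfrak a^2|\partial_\tau u|^2+\mathfrak a^{-2}\big|(X+W)u+\tfrac i2k't^2\partial_\tau u\big|^2 .
\]
Since $\mathfrak a^{\pm1}$ and $k't^2$ are bounded, \eqref{eq:D1} holds. Finally, \eqref{eq:D2} follows from
\[
\mathfrak a^2=1-2\hbar k\tau,\qquad \mathfrak a^{-2}=1+2\hbar k\tau+\cO(\hbar^2\tau^2),\qquad t^2\le\min(t_0^2,4\hbar^2\tau^2).\qedhere
\]
\end{proof}

\end{document}
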